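\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\hh}{\mathfrak h}
\newcommand{\hp}{{\mathfrak h^\perp}}
\newcommand{\SF}{\operatorname{Sf}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\herm}{\operatorname{Herm}}
\newcommand{\stab}{\operatorname{Stab}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{im}}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

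\begin{document}
\title[The SU(3) Casson Invariant via Euler Characteristics]
{The SU(3) Casson Invariant via Euler Characteristics of Orbit Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boden and Herald that the corrected
count of perturbed flat SU(3) connections is an invariant of integral homology
3-spheres. The perturbation is changed in one Kuranishi chart at a time. In
each chart the count is a combination of the Euler characteristics of the orbit
space and the fixed set of a circle action, so no bifurcation analysis is
needed. Transversality is deduced from one observation about the kernel of the
holonomy representation in a group algebra.
\end{abstract}
\maketitle

\section{Introduction}

Casson's invariant of an integral homology 3-sphere $X$ is a signed count of
the conjugacy classes of irreducible representations $\pi_1X\to SU(2)$
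\cite{am}. Taubes showed how to compute it from the critical points of a
perturbed Chern-Simons functional, with signs given by spectral flow
\cite{taubes}. For $SU(3)$ the same count varies with the perturbation, because
irreducible critical points can be born from reducible ones. Boden and Herald
\cite{bh} found a correction term, analogous to the one in Walker's work on
rational homology spheres \cite{walker}, and proved that the corrected count is
an invariant. Other correction terms were proposed in \cite{bhk,clm}. Herald
studied the transversality problem for other groups \cite{herald}, and Bai and
Zhang constructed invariants for every $SU(n)$ \cite{bz}.

The proofs in \cite{bh} and \cite{bz} join two perturbations by a generic path
and determine the bifurcations along it. In this article we prove the theorem
of \cite{bh} without doing so. Near a reducible flat connection, the
Chern-Simons functional reduces to a $U(1)$ invariant function on a ball in
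$\RR^k\oplus\CC^n$. The Boden-Herald weights turn out to be those with which
Morse theory computes the Euler characteristics of the orbit space and the
fixed set. The count is therefore unaffected by a compactly supported change of
this function, and cut-off functions break an arbitrary change of perturbation
into finitely many such steps. We need no parameterized moduli space, no
transversality for paths, no normal forms and no determinant line bundles. The
case by case matrix arguments of \cite[\S6]{bh} are replaced by one page of
algebra.

Several ingredients are borrowed. The perturbations and their analysis go back
to \cite{taubes}, and the notion of abundance is from \cite{bh}. Spectral flow
is compared with equivariant Morse indices along nondegenerate critical
manifolds in \cite{bh2}. The closest earlier work is \cite{bz}, which uses
Kuranishi reduction, proves that certain weighted counts of critical orbits on
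a closed $G$-manifold are independent of the function, and remarks on their
relation to tom Dieck's universal Euler characteristic \cite{td}. Our
Proposition \ref{euler} is a simple case of this circle of ideas, which also
includes Dancer's degree for $S^1$ invariant gradients \cite{dancer}. What we
add is the localization which lets the Euler characteristic take the place of
the bifurcation theory, together with the short proof of abundance. The linear
algebra in Lemma \ref{open} is related to the sphere transitivity of
\cite{herald}, and studying deformations through the group algebra is a
classical method (see \cite{lm}).

The article is arranged as follows. After fixing notation we state the theorem.
Section 2 describes the perturbations and the charts, and Section 3 shows that
generic perturbations are regular. Section 4 expresses the contribution of a
chart by Euler characteristics. Section 5 proves invariance. Section 6
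constructs the curves needed in Section 3.

\subsection{SU(3) gauge theory}

Throughout, $X$ is an oriented integral homology 3-sphere with a Riemannian
metric. Write $\Omega^p$ for the $su(3)$-valued $p$-forms, completed in the
Sobolev norm that the context requires, with inner product
$\langle a,b\rangle=-\int_X\tr(a\wedge *b)$. Let $\cA$ be the space of $L^2_1$
connections on $X\times SU(3)$, let $\cG$ be the $L^2_2$ gauge group, and put
$\cB=\cA/\cG$. The product connection is $\theta$, the moduli space of flat
connections is $\cM\subset\cB$, and
$$\CS(A)=\frac1{8\pi^2}\int_X\tr\left(A\wedge dA+\tfrac23A\wedge A\wedge A\right).$$

A connection is \emph{irreducible} if its stabilizer is $\ZZ_3$ and
\emph{reducible} if its stabilizer is isomorphic to $U(1)$. A reducible orbit
has representatives with values in $\hh=s(u(2)\times u(1))$. We always use such
representatives, and say that they are in \emph{standard form}. Their
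stabilizer consists of the constant matrices
$\operatorname{diag}(u,u,u^{-2})$, which act trivially on $\hh$ and by the
scalar $u^3$ on its orthogonal complement $\hp\cong\CC^2$. Since $\pi_1X$ is
perfect, a nontrivial flat connection is either irreducible or has holonomy
$\sigma\oplus1$ with $\sigma:\pi_1X\to SU(2)$ irreducible.

We use the following standard facts (see \cite{uhlenbeck,dk,taubes}).
\begin{enumerate}
\item[(G1)] The space $\cM$ is compact, and its points have smooth
representatives. Any neighborhood of $\cM$ in $\cB$ contains all $[A]$ with
$\|F(A)\|_{L^2}$ sufficiently small.
\item[(G2)] For smooth $A_0$, a small $L^2_1$ ball in $A_0+\ker d_{A_0}^*$,
divided by $\stab A_0$, maps homeomorphically onto an open subset of $\cB$.
Connections in this ball have stabilizers contained in $\stab A_0$.
\item[(G3)] On flat connections, $\CS$ takes finitely many values modulo $\ZZ$.
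\end{enumerate}
Let $c_0>0$ be the least gap between values of $\CS$ on flat connections. We
say that a flat connection $\widehat A$ is \emph{close} to $A$ if
$|\CS(\widehat A)-\CS(A)|<c_0/2$. Every flat connection sufficiently near $A$
in $L^2_1$ qualifies, and all that qualify have the same value
$\CS(\widehat A)$.

\subsection{Main result}

A finite collection $\Gamma$ of solid tori in $X$ determines a Banach space
$\cF_\Gamma$ of admissible functions $h:\cA\to\RR$, with a $C^3$ norm. In
Section 2 we recall the definition and introduce a size $\|h\|$, defined
without reference to $\Gamma$, such that $\|h\|\le C_\Gamma\|h\|_{C^3}$. The
gradient of $L_h=-4\pi^2(\CS+h)$ is
$$\zeta_h(A)=*F(A)-4\pi^2\nabla h(A).$$
Its zeros are the \emph{$h$-perturbed flat} connections. Their orbits form
$\cM_h$, with irreducible part $\cM_h^*$ and reducible part $\cM_h^r$. Put
$*d_{A,h}=*d_A-4\pi^2\hess h(A)$. We call $h$ \emph{regular} if
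$$H^1_{A,h}=\ker(*d_{A,h})/\im d_A$$
vanishes for all $[A]\in\cM_h$. On $\Omega^0\oplus\Omega^1$ we have the
self-adjoint operator
$$K(A,h)(\xi,b)=(d_A^*b,\ d_A\xi+*d_{A,h}b).$$
Let $\SF(\theta,A)$ be the spectral flow from $K(\theta,0)$ to $K(A,h)$, that
is, the net number of eigenvalues crossing $-\delta$ upward, for small
$\delta>0$. For $A$ in standard form, $\SF_\hp(\theta,A)$ is the spectral flow
on $\hp$-valued forms, counted with real multiplicity.

\begin{theorem}[Boden-Herald]\label{main}
There are $\epsilon>0$ and a finite collection $\Gamma_0$ of solid tori in $X$
with the following properties.
\begin{enumerate}
\item[(i)] For every finite $\Gamma\supset\Gamma_0$, the regular functions are
open and dense in $\{h\in\cF_\Gamma:\|h\|<\epsilon\}$.
\item[(ii)] Let $h$ be regular and admissible relative to any collection, with
$\|h\|<\epsilon$. Then $\cM_h=\{[\theta]\}\cup\cM_h^*\cup\cM_h^r$, and
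$\cM_h^*$ and $\cM_h^r$ are compact 0-manifolds. Choose a representative $A$ of
each orbit, and for reducible $A$ a flat $\widehat A$ close to $A$. The number
\begin{equation}\label{lambda}
\begin{split}
\lambda(h)={}&\sum_{[A]\in\cM_h^*}(-1)^{\SF(\theta,A)}\\
&-\frac12\sum_{[A]\in\cM_h^r}(-1)^{\SF(\theta,A)}
\left(\SF_\hp(\theta,A)-4\CS(\widehat A)+2\right)
\end{split}
\end{equation}
is independent of these choices, of $h$ and its collection of tori, and of the
metric and orientation. It is thus an invariant $\lambda_{SU(3)}(X)$.
\end{enumerate}
\end{theorem}

\noindent{\it Remark.} The sign before the second sum depends on how zero modes
are treated. Definition 4.1 of \cite{bh} counts crossings with the line from
$(0,-\delta)$ to $(1,\delta)$. This lowers $\SF(\theta,A)$ by one at reducible
orbits and changes nothing else, so with that convention the same invariant is
written with a plus sign. The proof of \cite[Theorem 5.1]{bh} does establish
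the cancellation for that combination, although the statement displays a minus
sign. As the literature is not uniform on this point, we check the sign in an
example at the end of Section 4.

\section{Perturbations}

In this section we place the admissible functions in an algebra, so that they
can be multiplied by cut-off functions. We then reduce the perturbed flatness
equation near a flat connection to finite dimensions.

\subsection{Admissible functions}

Fix a smooth, radially symmetric 2-form $\eta$ of integral one, supported in
the interior of the disk $D^2$. For an embedding $\gamma:S^1\times D^2\to X$,
let $\hol_\gamma(z,A)$ be the holonomy around $\gamma(S^1\times\{z\})$.

\begin{defn}
An {\bf admissible function} relative to $\Gamma=\{\gamma_1,\dots,\gamma_n\}$
has the form
$$h(A)=\sum_{i=1}^n\int_{D^2}\phi_i(\tr\hol_{\gamma_i}(z,A))\,\eta$$
with $(\phi_1,\dots,\phi_n)\in\cF_\Gamma=C^3(\CC,\RR)^n$. We put
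$p_\gamma(A)=\int_{D^2}\tr\hol_\gamma(z,A)\,\eta$, and let $E_\Gamma$ be the
finite dimensional space of admissible functions spanned by the real and
imaginary parts of the $p_\gamma$, $\gamma\in\Gamma$.
\end{defn}

A smooth loop $\ell$ in $X$ is a $C^\infty$ limit of embedded loops, and these
have arbitrarily thin tubular neighborhoods. Solutions of ordinary differential
equations depend continuously on the coefficients, so we have:
\begin{enumerate}
\item[($*$)] On a smooth finite dimensional family of smooth connections,
$\tr\hol_\ell$ is a limit of functions $p_\gamma$, locally in $C^2$.
\end{enumerate}

\begin{defn}
A {\bf perturbation} is a $\cG$ invariant $C^1$ function $h$ on the space of
$L^5$ connections whose gradient is a $C^2$ map into the $L^2$ forms, and for
which
$$\|h\|=\sup_A\left(|h(A)|+\|\nabla h(A)\|_{L^2}+\|D\nabla h(A)\|
+\|D^2\nabla h(A)\|\right)$$
is finite. We denote the normed space of perturbations by $\cP$.
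\end{defn}

The exponent 5 is chosen so that the next lemma holds and the inclusion
$L^2_1\subset L^5$ is compact. The definitions of Section 1.2 make sense for
all $h\in\cP$.

\begin{lem}\label{algebra}
Admissible functions lie in $\cP$, and $\|h\|\le C_\Gamma\|h\|_{C^3}$. The
space $\cP$ is closed under composition with smooth functions $\RR\to\RR$ and
under products, and $\|hh'\|\le C\|h\|\,\|h'\|$.
\end{lem}

\begin{proof}
Holonomy is a smooth function on $L^1(S^1;su(3))$. Its $j$th derivative is an
iterated integral of the $j$ variations, interlaced with unitary parallel
transports, so it is bounded by a constant times the product of their $L^1$
norms. For $j\le3$, H\"older's inequality on $D^2$ now gives
$$|D^jh(A)(a_1,\dots,a_j)|\le C_\Gamma\|h\|_{C^3}\|a_1\|_{L^2}
\prod_{i>1}\|a_i\|_{L^5}.$$
Since $\frac12+\frac25<1$, bounded convergence shows that these multilinear
forms are norm continuous in $A\in L^5$. The remaining claims follow from the
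chain and product rules.
\end{proof}

We say that a statement holds for \emph{small} $h$ if it holds whenever $\|h\|$
is below a threshold depending only on $X$ and its metric. If $A$ is
$h$-perturbed flat, then $\|F(A)\|_{L^2}\le4\pi^2\|h\|$. Hence, by (G1):
\begin{enumerate}
\item[($**$)] Any fixed neighborhood of $\cM$ contains $\cM_h$ for small $h$.
\end{enumerate}

\subsection{Perturbed flat connections}

Fix a smooth flat connection $A_0$. Let $N^0=\ker d_{A_0}\subset\Omega^0$, with
orthogonal complement $Z$. Split $S=\ker d_{A_0}^*\subset\Omega^1$ orthogonally
as $V\oplus W$, where $V$ is the space of harmonic forms. If $A$ and $A'$ are
near $A_0$ in $L^2_1$, the pairing $\langle d_A\xi,d_{A'}\xi'\rangle$ is a
small perturbation of the Dirichlet form of $A_0$ on $Z$. It is therefore
coercive on $Z$ for the $L^2_1$ norm, and the operator $Z\to Z$ that it defines
is invertible from $L^2_2$ to $L^2$. It follows that
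\begin{equation}\label{split}
\Omega^1=d_AZ\oplus(d_{A'}Z)^\perp,\quad\text{and in particular}\quad
\Omega^1=d_AZ\oplus S,
\end{equation}
both in $L^2$ and in $L^2_1$.

The operator $*d_{A_0}:W\to W$ is invertible from $L^2_1$ to $L^2$. By the
implicit function theorem there are a closed ball $B\subset V$ about $0$ and
$r>0$ such that, for $x\in B$ and small $h$, the equation
\begin{equation}\label{kur}
\Pi_W\,\zeta_h(A_0+x+w)=0,\qquad w\in W,\quad\|w\|_{L^2_1}<r,
\end{equation}
has a unique solution $w_h(x)$, which is $C^2$ in $(x,h)$. Here $\Pi$ denotes
orthogonal projection. Set
$$\kappa_h(x)=A_0+x+w_h(x),\qquad f_h=L_h\circ\kappa_h .$$
We take $B$ and $r$ small enough for (G2) and \eqref{split} to apply, and for
$A_0$ to be close to every $\kappa_h(x)$. The orbits $[A_0+x+w]$ with
$x\in\operatorname{int}B$ and $\|w\|_{L^2_1}<r$ form an open set
$U\subset\cB$. We call these data a \emph{chart} at $A_0$. The ball $B$ and the
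threshold for $h$ may be shrunk at will. By elliptic regularity, $\kappa_0$ is
a smooth family of smooth connections. It satisfies $\kappa_0(0)=A_0$, and
$D\kappa_0(0)$ is the inclusion of $V$.

A critical orbit of an invariant function is \emph{nondegenerate} if the kernel
of the Hessian is the tangent space of the orbit.

\begin{lem}\label{chart}
\begin{enumerate}
\item[(i)] The function $f_h$ is $\stab A_0$ invariant, and $\nabla f_h(x)$ is
$C^2$ in $(x,h)$. The derivative of $f_h$ with respect to $h$ in the direction
$g$ is $-4\pi^2g\circ\kappa_h$.
\item[(ii)] A point $x$ is critical for $f_h$ if and only if $A=\kappa_h(x)$ is
$h$-perturbed flat. This identifies $\cM_h\cap U$ with the set of critical
orbits in $\operatorname{int}B$, preserving stabilizers.
\item[(iii)] At such a point, $\ker\hess f_h(x)\cong\ker(*d_{A,h})/d_AZ$. The
orbit of $x$ is nondegenerate if and only if $H^1_{A,h}=0$.
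\end{enumerate}
\end{lem}

\begin{proof}
Uniqueness makes $\kappa_h$ equivariant. By \eqref{kur}, variations of $w_h$ do
not contribute to first derivatives of $f_h$. Thus
$\nabla f_h=\Pi_V\zeta_h\circ\kappa_h$, and (i) follows. By gauge invariance
$\zeta_h(A)\perp d_AZ$, so by \eqref{split}, $\zeta_h(A)=0$ if and only if
$\zeta_h(A)\perp S$. With (G2), this gives (ii).

Let $J=*d_{A,h}$. It is symmetric, and $Jd_A=0$ because $A$ is critical. The
map $D\kappa_h(x)$ identifies $V$ with $\{b\in S:Jb\perp W\}$, and identifies
$\hess f_h(x)$ with the form $\langle Jb,b\rangle$ on this space. Its kernel is
$\{b\in S:Jb\perp S\}$. Since $Jb\perp d_AZ$ for all $b$, \eqref{split} shows
that this kernel equals $S\cap\ker J\cong\ker J/d_AZ$. The remaining gauge
directions $d_AN^0$ correspond to the tangent space of the orbit of $x$.
\end{proof}

There are three kinds of chart. If $A_0=\theta$, then $V=0$. So $\cM_h\cap U$
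is a single orbit with $H^1_{A,h}=0$ and stabilizer $SU(3)$, namely $[\theta]$.
If $A_0$ is reducible, we take it in standard form and write
$V=V_0\oplus V_1$ according to $su(3)=\hh\oplus\hp$. The circle
$\stab A_0/\ZZ_3$ acts trivially on $V_0$ and by scalars on the complex vector
space $V_1$. Fixed points give reducible connections in standard form, and free
orbits give irreducible connections. If $A_0$ is irreducible, so is every
connection in the chart. In this case we put $V_0=V$ and $V_1=0$, and let
$U(1)$ act trivially.

\begin{cor}\label{compact}
For small $h$, we have $\cM_h=\{[\theta]\}\cup\cM_h^*\cup\cM_h^r$. If
$h_n\to h$ and $[A_n]\in\cM_{h_n}$, then a subsequence of $[A_n]$ converges to
a point of $\cM_h$. If $h$ is also regular, then $\cM_h$ is finite.
\end{cor}

\begin{proof}
Cover $\cM$ by finitely many charts and apply ($**$). The balls $B$ are
compact, and nondegenerate critical orbits are isolated.
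\end{proof}

\section{Transversality}

We show that one finite dimensional space of admissible functions suffices to
make any small perturbation regular. The argument takes place in the charts.

\subsection{Abundance of admissible functions}

Fix a chart at a nontrivial flat connection $A_0$, and write
$x=(y,v)\in V_0\oplus V_1$. If $u$ is an invariant $C^2$ function on $B$, then
$\nabla_vu(y,0)=0$, and $\hess_vu(y,0)$ is a Hermitian operator on $V_1$. Put
$$ju(y)=\bigl(\nabla_yu(y,0),\ \hess_vu(y,0)\bigr)\in V_0\oplus\herm V_1 .$$

\begin{defn}
A collection $\Gamma$ is {\bf abundant} for $A_0$ if
$g\mapsto j(g\circ\kappa_0)(0)$ maps $E_\Gamma$ onto $V_0\oplus\herm V_1$.
\end{defn}

\begin{prop}\label{abundant}
Every nontrivial flat connection has a finite abundant collection.
\end{prop}

The proof is given in Section 6. The next lemma shows that abundance also
controls the irreducible connections near a reducible one.

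\begin{lem}\label{open}
Let $\Gamma$ be abundant for $A_0$. After shrinking $B$, the following hold for
all small $h$ and all $(y,v)\in B$.
\begin{enumerate}
\item[(i)] The map $g\mapsto j(g\circ\kappa_h)(y)$ sends $E_\Gamma$ onto
$V_0\oplus\herm V_1$.
\item[(ii)] If $v\ne0$, the map $g\mapsto\nabla(g\circ\kappa_h)(y,v)$ sends
$E_\Gamma$ onto $V_0\oplus(iv)^\perp$, the real orthogonal complement of the
orbit.
\end{enumerate}
\end{lem}

\begin{proof}
Surjectivity is an open condition, which gives (i). For (ii), write
$u=g\circ\kappa_h$ and $e=v/|v|$. By invariance $\nabla u(y,v)$ lies in
$V_0\oplus(ie)^\perp$, and
$$|v|^{-1}\nabla_vu(y,v)=\int_0^1\hess_vu(y,tv)\,e\,dt .$$
So as $(y,v,h)\to0$, the map $g\mapsto(\nabla_yu,|v|^{-1}\nabla_vu)$ approaches
the composite of $g\mapsto j(g\circ\kappa_0)(0)$ with
$(\alpha,M)\mapsto(\alpha,Me)$, uniformly in $e$. This composite is onto
$V_0\oplus(ie)^\perp$. Indeed, if $z\in(ie)^\perp$, then $e^*z$ is real, and
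the Hermitian operator $M=ze^*+ez^*-(e^*z)ee^*$ sends $e$ to $z$. Since the
unit sphere of $V_1$ is compact, (ii) follows.
\end{proof}

\subsection{The regularity theorem}

\begin{thm}\label{generic}
There are a finite collection $\Gamma_0$ and $\epsilon_0>0$ such that, for each
$h\in\cP$, the perturbation $h+g$ is regular for almost every
$g\in E_{\Gamma_0}$ with $\|h+g\|<\epsilon_0$.
\end{thm}

\begin{proof}
Cover $\cM$ by a chart at $\theta$ and finitely many charts as in Lemma
\ref{open}, and let $\Gamma_0$ be the union of their collections. By ($**$) and
Lemma \ref{chart}, it is enough to show in each of the latter charts that, for
almost every $g$, the critical orbits of $f_{h+g}$ in $\operatorname{int}B$ are
nondegenerate.

By Lemmas \ref{chart}(i) and \ref{open}(ii), $(x,g)\mapsto df_{h+g}(x)$ is a
section of the cotangent bundle of $(\operatorname{int}B\setminus V_0)/U(1)$,
with parameter $g$, which is transverse to zero. By Sard's theorem, the free
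critical orbits are nondegenerate for almost every $g$.

In the same way, $(y,g)\mapsto jf_{h+g}(y)$ is a submersion. So for almost
every $g$, the map $jf_{h+g}$ is transverse to $\{0\}\times\herm V_1$ and to
each $\{0\}\times\Sigma_k$, where $\Sigma_k$ is the manifold of Hermitian
operators of nullity $k\ge1$. The first condition says that the $V_0$ block of
the Hessian is invertible at each fixed critical point. The manifolds
$\{0\}\times\Sigma_k$ have codimension greater than $\dim V_0$. They are
therefore missed, and the $V_1$ block is invertible too. The mixed block
vanishes by invariance.

In all these cases the zero set has dimension at most $\dim E_{\Gamma_0}$, so
Sard's theorem requires only $C^1$ maps.
\end{proof}

\section{Euler Characteristics and Spectral Flow}

We now compute the part of $\lambda(h)$ which comes from one chart.

\subsection{Counting critical orbits}

Consider a $U(1)$ action whose orbits are all fixed or free, and an invariant
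$C^2$ function $f$ with finitely many critical orbits, all nondegenerate. Let
$\mu(x)$ be the number of negative eigenvalues of the Hessian at a critical
point $x$. If $x$ is fixed, the negative space has the form $\RR^k\oplus\CC^m$,
with the trivial action on $\RR^k$. We write $m=m(x)$, so that $\mu(x)=k+2m$.
Summing over critical orbits, define
$$\chi(f)=\sum_{\text{free}}(-1)^{\mu(x)}
+\sum_{\text{fixed}}(-1)^{\mu(x)}(1-m(x)),\qquad
\chi_0(f)=\sum_{\text{fixed}}(-1)^{\mu(x)}.$$
For a function on a ball we sum over the orbits in the interior.

A nondegenerate critical orbit is \emph{stable}: after a $C^2$ small invariant
change of $f$ there is exactly one critical orbit nearby, and it is
nondegenerate with the same type, $\mu$ and $m$. This is the implicit function
theorem, applied in the quotient if the orbit is free.

We use two basic results of equivariant Morse theory \cite[\S4]{wasserman}. On
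a closed manifold with a compact group action, the smooth invariant functions
with nondegenerate critical orbits are $C^2$ dense among invariant functions.
For such a function, passing a critical level changes the sublevel set, up to
equivariant homotopy equivalence, by attaching the negative disk bundles of the
critical orbits along their boundaries.

\begin{prop}\label{euler}
Let $f$ and $f'$ be invariant $C^2$ functions on a closed ball
$B\subset V_0\oplus V_1$ whose critical orbits are nondegenerate. If $f=f'$
near $\partial B$, then $\chi(f)=\chi(f')$ and $\chi_0(f)=\chi_0(f')$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the sphere $V\cup\{\infty\}$, and let $F$ be a smooth invariant
function on $\Sigma$ with nondegenerate critical orbits. We claim that
\begin{equation}\label{sphere}
\chi(F)=\chi(\Sigma/U(1)),\qquad\chi_0(F)=\chi(\Sigma^{U(1)}).
\end{equation}
The second equation is ordinary Morse theory on the fixed set. For the first,
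divide the sublevel sets by $U(1)$. A free orbit attaches a cell of dimension
$\mu$ to the quotient. A fixed point attaches the pair
$$(D^k,\partial D^k)\times(\operatorname{Cone}\CC P^{m-1},\CC P^{m-1}),$$
whose Euler characteristic is $(-1)^k(1-m)=(-1)^\mu(1-m)$. (For $m=0$ the
second factor is a point.) This proves \eqref{sphere}.

Choose a smaller concentric ball $B'$ whose interior contains the support of
$f'-f$ and all critical orbits of $f$ and $f'$ in $\operatorname{int}B$. Extend
$f|_{B'}$ to an invariant $C^2$ function on $\Sigma$, and approximate the
extension in $C^2$ by a function $F$ as above. Let $F'=F+e$, where $e$ is a
smooth invariant approximation to $f'-f$ supported in $\operatorname{int}B'$.
By stability, the critical orbits of $F$ and $F'$ in $B'$ are nondegenerate and
contribute the same amounts as those of $f$ and $f'$. Outside $B'$ we have
$F=F'$. Now apply \eqref{sphere} to $F$ and to $F'$.
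\end{proof}

\subsection{Spectral flow}

All operators considered below differ from $K(\theta,0)$ by a symmetric
operator which is compact from $L^2_1$ to $L^2$. They form an affine space, so
spectral flow depends only on the endpoints. It is additive, and it vanishes
along a path of constant nullity.

Let $g\in\cG$ and $n=\CS(gA)-\CS(A)$. The spectral flow from $K(A,h)$ to
$K(gA,h)$ is the index of the anti-self-duality deformation operator on
$S^1\times X$, for the bundle with $c_2=n$ obtained by gluing with $g$
\cite[\S7]{aps}. This index is $-2p_1$ of the real coefficient bundle
\cite{ahs}. The adjoint bundle has $p_1=-6n$. If $A$ and $gA$ are both
reducible and in standard form, then $g$ takes values in $S(U(2)\times U(1))$.
As $H^2(S^1\times X;\ZZ)=0$, the $\hp$ bundle then has $p_1=-2n$. Hence
\begin{equation}\label{gauge}
\SF(\theta,gA)=\SF(\theta,A)+12n,\qquad
\SF_\hp(\theta,gA)=\SF_\hp(\theta,A)+4n .
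\end{equation}
So each summand of \eqref{lambda} depends only on the orbit $[A]$.

Locally, spectral flow is computed by a Schur complement. Let $T^0$ be an
operator with kernel $N$, and let $T$ be near $T^0$ as a map $L^2_1\to L^2$.
Write $T=(T_{ij})$ with respect to $N\oplus N^\perp$. Then $T_{22}$ is
invertible, and we put
$$\overline T=T_{11}-T_{12}T_{22}^{-1}T_{21}.$$
As a quadratic form on $N$, the value of $\overline T$ at $n$ is the stationary
value of $\langle Tu,u\rangle$ on $n+N^\perp$. Projection to $N$ identifies
$\ker T$ with $\ker\overline T$. Writing $\ind$ for the number of negative
eigenvalues, we have
\begin{equation}\label{schur}
\SF(T^0,T)=-\ind\overline T .
\end{equation}
To see this, scale $T_{12}$ and $T_{21}$ to zero, adjusting $T_{11}$ so that
$\overline T$ is unchanged. This path has constant nullity and ends at
$\overline T\oplus T_{22}$, for which \eqref{schur} is clear.

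\subsection{The relationship between spectral flow and Morse indices}

Fix a chart at a nontrivial flat connection $A_0$, and let $\SF(A_0,A)$ denote
the spectral flow from $K(A_0,0)$ to $K(A,h)$.

\begin{prop}\label{index}
After shrinking $B$, the following holds for small $h$. If $x$ lies on a
nondegenerate critical orbit of $f_h$ and $A=\kappa_h(x)$, then
$$\SF(A_0,A)=\begin{cases}-\mu(x)&\text{if }x\in V_0,\\
-\mu(x)-1&\text{if }x\notin V_0.\end{cases}$$
If $A_0$ is reducible and $x\in V_0$, then also $\SF_\hp(A_0,A)=-2m(x)$.
\end{prop}

\begin{proof}
The operator $K(A,h)$ uses the Coulomb gauge of $A$, while $f_h$ uses that of
$A_0$, so we interpolate. Put $J=*d_{A,h}$ and $A_t=A_0+t(A-A_0)$, and let
$$T_t(\xi,b)=(d_{A_t}^*b,\ d_{A_t}\xi+Jb),\qquad0\le t\le1 .$$
These operators are near $K(A_0,0)$, whose kernel is $N=N^0\oplus V$, and
$T_1=K(A,h)$. Let $q_t$ be the restriction of the form $\overline T_t$ to $V$.
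It is the Schur complement of the compression of $T_t$ to
$V\oplus N^\perp=Z\oplus\Omega^1$.

The kernel of this compression consists of the pairs $(\xi,b)$ with $\xi\in Z$,
$b\perp d_{A_t}Z$ and $d_{A_t}\xi+Jb=0$. Pairing the last equation with
$d_A\xi$ gives $\langle d_{A_t}\xi,d_A\xi\rangle=0$, so $\xi=0$ by coercivity.
By \eqref{split}, the kernel is then isomorphic to $\ker J/d_AZ$. Thus $q_t$
has constant nullity, and hence constant index.

At $t=0$, stationarity in $\xi\in Z$ forces $b\in S$, and stationarity in the
$W$ directions gives $Jb\perp W$. The stationary value is
$\langle Jb,b\rangle$. By the proof of Lemma \ref{chart}(iii), this means
$q_0=\hess f_h(x)$. So $q_1$ has index $\mu(x)$, and its nullity is the
dimension of the orbit of $x$.

If $x\in V_0$, then $d_AN^0=0$. So $\overline T_1=0\oplus q_1$, which has index
$\mu(x)$. When $A_0$ is reducible, each $T_t$ preserves the splitting
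$\hh\oplus\hp$, and the nondegenerate forms $q_t|_{V_1}$ all have index
$2m(x)$.

If $x\notin V_0$, then $A$ is irreducible and $H^1_{A,h}=0$. So $K(A,h)$ is
invertible and $\overline T_1$ is nondegenerate. Its restriction $q_1$ to the
hyperplane $V\subset N$ has nullity one. After splitting off a maximal
nondegenerate subspace for $q_1$, we are left with a nondegenerate plane
containing a null vector. Therefore $\ind\overline T_1=\mu(x)+1$.

In each case the claim follows from \eqref{schur}.
\end{proof}

\begin{cor}\label{local}
Let $h$ be small and regular, and put $s=\SF(\theta,A_0)$. The orbits in
$\cM_h\cap U$ contribute to $\lambda(h)$ the amount $(-1)^s\chi_0(f_h)$ if
$A_0$ is irreducible, and
$$-(-1)^s\left[\chi(f_h)
+\left(\tfrac12\SF_\hp(\theta,A_0)-2\CS(A_0)\right)\chi_0(f_h)\right]$$
if $A_0$ is reducible.
\end{cor}

\begin{proof}
Use the representatives $A=\kappa_h(x)$ and $\widehat A=A_0$ in \eqref{lambda},
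and apply Proposition \ref{index} and additivity of spectral flow.
\end{proof}

\noindent{\it Example.} Take $V=V_1=\CC$ and $f=t|v|^2+|v|^4$. As $t$ becomes
negative, $(\mu,m)$ at the origin changes from $(0,0)$ to $(2,1)$, and a free
orbit with $\mu=0$ appears. By Proposition \ref{index}, the first sum in
\eqref{lambda} changes by $-(-1)^s$, and $\SF_\hp$ drops by 2 at a reducible
orbit of sign $(-1)^s$. The two changes cancel, and they would not cancel with
the opposite sign in \eqref{lambda}.

\section{The Invariant}

In this section we prove Theorem \ref{main}. Two short lemmas prepare for the
localization.

\begin{lem}\label{stable}
Among small perturbations, the regular ones form an open set on which $\lambda$
is locally constant.
\end{lem}

\begin{proof}
Let $h$ be regular and let $h'$ be near $h$. Each of the finitely many points
of $\cM_h$ lies in a chart. By stability and Proposition \ref{index}, it
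continues to a unique nearby point of $\cM_{h'}$, which is nondegenerate and
contributes the same amount. By Corollary \ref{compact}, $\cM_{h'}$ has no
other points.
\end{proof}

\begin{lem}\label{cutoff}
For each chart at a flat connection $A_0$, there is $\beta\in\cP$ which equals
1 near $[A_0]$ and vanishes on an open set $O\subset\cB$ containing both
$\cM\setminus U$ and the image of $\kappa_0(\partial B)$.
\end{lem}

\begin{proof}
Suppose $A$ is smooth and $p_\gamma(A)=p_\gamma(A_0)$ for all $\gamma$. By
($*$), the holonomies of $A$ and $A_0$ have the same trace on every smooth
loop. On contractible loops this trace is 3, so $A$ is flat. Its holonomy
representation has the same character as that of $A_0$, and so $[A]=[A_0]$.

The union $C$ of $\cM\setminus U$ and the image of $\kappa_0(\partial B)$ is a
compact set of orbits of smooth connections, and $[A_0]\notin C$. Hence some
finite sum $q=\sum_\gamma|p_\gamma-p_\gamma(A_0)|^2$ is bounded below on $C$ by
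a positive constant $3c$. Take $\beta=\varphi\circ q$, where $\varphi$ is
smooth, equals 1 on $(-\infty,c]$ and vanishes on $[2c,\infty)$. Then
$\beta\in\cP$ by Lemma \ref{algebra}.
\end{proof}

\begin{thm}\label{independent}
If $h,h'\in\cP$ are small and regular, then $\lambda(h)=\lambda(h')$.
\end{thm}

\begin{proof}
At each point of $\cM$ choose a chart, shrunk as in Proposition \ref{index},
and a cut-off function as in Lemma \ref{cutoff}. By compactness we may select
finitely many, with data $(B_j,U_j,\beta_j,O_j)$ for $1\le j\le n$, so that the
interiors of the sets $\{\beta_j=1\}$ cover $\cM$. These choices do not depend
on $h$ or $h'$. Define
$$h_j=h'+(1-\beta_1)\cdots(1-\beta_j)(h-h'),\qquad0\le j\le n .$$
By Lemma \ref{algebra}, all $h_j$ are small when $h$ and $h'$ are. Adding the
same $g\in E_{\Gamma_0}$ to $h$ and $h'$ adds $g$ to every $h_j$. So by Theorem
\ref{generic} and Lemma \ref{stable}, we may assume that every $h_j$ is
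regular.

We have $h_0=h$. Also $h_n=h'$ on a fixed neighborhood of $\cM$, so
$\lambda(h_n)=\lambda(h')$ by ($**$). It remains to show that
$\lambda(h_{j-1})=\lambda(h_j)$.

The functions $h_{j-1}$ and $h_j$ agree on $O_j$. By ($**$), both moduli spaces
lie in $O_j\cup U_j$. Outside $U_j$ they therefore consist of the same orbits,
with the same operators $K$, and contribute equally. If the chart is at
$\theta$, then $U_j$ contributes nothing and we are done.

Otherwise, since $h_j$ is small, $[\kappa_{h_j}(x)]\in O_j$ for all $x$ near
$\partial B_j$. For these $x$, the form $w_{h_j}(x)$ also solves \eqref{kur}
for $h_{j-1}$. By uniqueness, $f_{h_{j-1}}=f_{h_j}$ near $\partial B_j$.
Proposition \ref{euler} and Corollary \ref{local} now show that the
contributions from $U_j$ are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Gamma_0$ from Theorem \ref{generic}, and take $\epsilon$ below the
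finitely many thresholds used above. Part (i) follows from Theorem
\ref{generic} and Lemmas \ref{algebra} and \ref{stable}. In part (ii), the
structure of $\cM_h$ is given by Corollary \ref{compact}, independence of
representatives by \eqref{gauge}, and independence of $h$ and its collection of
tori by Theorem \ref{independent}.

Given two metrics, choose a regular $h$ which is small for both. The critical
points of $\CS+h$, their groups $H^1_{A,h}$ and the values $\CS(\widehat A)$ do
not involve the metric. At a critical point,
$\ker K(A,h)\cong\ker d_A\oplus H^1_{A,h}$. So along a path of metrics, the
nullities of $K(\theta,0)$ and $K(A,h)$ are constant, as are those of their
$\hp$ parts. By homotopy invariance, all spectral flows in \eqref{lambda} are
unchanged.

Finally, reverse the orientation and replace $h$ by $-h$. The moduli space is
unchanged, $\CS$ changes sign, and $K$ is replaced by an operator conjugate to
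$-K$ under $(\xi,b)\mapsto(-\xi,b)$. Each spectral flow $\SF$ becomes
$-\SF+\dim\ker K(A,h)-\dim\ker K(\theta,0)$. The last dimension is 8, of which
4 comes from $\hp$. The kernel of $K(A,h)$ is zero at irreducible orbits, and
is a line of $\hh$-valued forms at reducible ones. So the irreducible terms of
\eqref{lambda} are unchanged, and both factors of each reducible term change
sign.
\end{proof}

\section{Existence of Perturbation Curves}

It remains to prove Proposition \ref{abundant}. The idea is to use linear
combinations of loops whose total holonomy vanishes at $A_0$.

Choose smooth based loops which generate $\pi_1X$ and are constant near their
endpoints. Let $\Lambda$ be the free group on these loops, and let
$R=\CC[\Lambda]$, with the antilinear involution given by
$\omega^*=\omega^{-1}$ for $\omega\in\Lambda$. For $x\in B$, the holonomy of
$\kappa_0(x)$ defines a $*$-homomorphism $\rho_x:R\to M_3(\CC)$. For $r\in R$,
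put
$$u_r(x)=\operatorname{Re}\tr\rho_x(r).$$
This is a real linear combination of real and imaginary parts of traces of
holonomy. Spanning is an open condition, so by ($*$) it is enough to prove that
\begin{equation}\label{span}
\{ju_r(0):r\in R\}=V_0\oplus\herm V_1 .
\end{equation}

Write $\rho=\rho_0$ and $I=\ker\rho$. For $a\in V$, let $\rho'_a$ be the
derivative of $\rho_x$ at $x=0$ in the direction $a$. The ideal $I$ is closed
under the involution, and for $k\in I$ and $r,s\in R$ we have
\begin{equation}\label{leibniz}
\rho'_a(rks)=\rho(r)\rho'_a(k)\rho(s),\qquad\rho'_a(k^*)=\rho'_a(k)^* .
\end{equation}
By Burnside's theorem, $\rho(R)$ is $M_3(\CC)$ if $A_0$ is irreducible, and is
the block diagonal algebra $M_2(\CC)\oplus\CC$ if $A_0$ is reducible.

\begin{lem}\label{detect}
If $a\in V$ is nonzero, then $\rho'_a(k)\ne0$ for some $k\in I$.
\end{lem}

\begin{proof}
Up to sign, the cocycle $z(\omega)=\rho'_a(\omega)\rho(\omega)^{-1}\in su(3)$
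represents $a$ under the de Rham isomorphism $V\cong H^1(\pi_1X;su(3))$. If
$\rho'_a$ vanishes on $I$, then $\rho'_a(\omega)$ is a linear function of the
unitary matrix $\rho(\omega)$, so $z$ is bounded. The affine isometric action
$\xi\mapsto\rho(\omega)\xi\rho(\omega)^{-1}+z(\omega)$ on $su(3)$ then has a
bounded orbit, and it fixes the circumcenter of that orbit. Thus $z$ is a
coboundary and $a=0$.
\end{proof}

\subsection{First order arguments}

Let $a\in V_0$ be nonzero, and choose $k$ as in Lemma \ref{detect}. The matrix
$\rho'_a(k)$ commutes with $\stab A_0$, so it lies in $\rho(R)$. Choose
$s\in R$ with $\rho(s)=\rho'_a(k)^*$. By \eqref{leibniz},
$$Du_{ks}(0)(a)=\tr\bigl(\rho'_a(k)\rho'_a(k)^*\bigr)>0 .$$
So no nonzero vector of $V_0$ is orthogonal to all the $\nabla_yu_r(0)$. Hence
the left side of \eqref{span} projects onto $V_0$. This finishes the proof when
$A_0$ is irreducible.

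\subsection{Second order arguments}

Let $A_0$ be reducible. For $a\in V_1$ and $k\in I$, equivariance under
$\stab A_0$ shows that the diagonal blocks of $\rho'_a(k)$ vanish, and that its
$(1,3)$ entry $\ell_k(a)$ is complex linear in $a$. The matrix units $e_{11}$,
$e_{12}$ and $e_{33}$ lie in $\rho(R)$.

The functionals $\ell_k$, $k\in I$, form a complex subspace of $V_1^*$, and we
claim that it is all of $V_1^*$. Given $a\ne0$, choose $k$ with
$\rho'_a(k)\ne0$. Replacing $k$ by $k^*$ if necessary, we may assume that the
$(1,3)$ or $(2,3)$ entry is nonzero. In the second case, multiply $k$ on the
left by a preimage of $e_{12}$. By \eqref{leibniz} we obtain $\ell_k(a)\ne0$,
which proves the claim.

Now let $\ell=\ell_k$ be any element of $V_1^*$. Multiplying $k$ on the left
and right by preimages of $e_{11}$ and $e_{33}$, we arrange that
$\rho'_a(k)=\ell(a)e_{13}$ for all $a\in V_1$. Since $\rho(k)=0$, the function
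$$u_{kk^*}(x)=\tr\bigl(\rho_x(k)\rho_x(k)^*\bigr)$$
has zero gradient at the origin, and its Hessian on $V_1$ is the form
$2|\ell|^2$. These forms span $\herm V_1$. So the left side of \eqref{span}
contains $0\oplus\herm V_1$. Together with the first order argument, this
proves \eqref{span} and Proposition \ref{abundant}. \qed

\begin{thebibliography}{99}

\bibitem{am} S. Akbulut and J. McCarthy, \emph{Casson's invariant for oriented
homology 3-spheres}, Princeton University Press, 1990.

\bibitem{ahs} M. Atiyah, N. Hitchin and I. Singer, \emph{Self-duality in
four-dimensional Riemannian geometry}, Proc. Roy. Soc. London A {\bf 362}
(1978), 425--461.

\bibitem{aps} M. Atiyah, V. Patodi and I. Singer, \emph{Spectral asymmetry and
Riemannian geometry III}, Math. Proc. Cambridge Philos. Soc. {\bf 79} (1976),
71--99.

\bibitem{bz} S. Bai and B. Zhang, \emph{Equivariant Cerf theory and
perturbative $SU(n)$ Casson invariants}, arXiv:2009.01118.

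\bibitem{bh} H. Boden and C. Herald, \emph{The SU(3) Casson invariant for
integral homology 3-spheres}, J. Differential Geom. {\bf 50} (1998), 147--206;
arXiv:math/9809124.

\bibitem{bh2} H. Boden and C. Herald, \emph{A connected sum formula for the
SU(3) Casson invariant}, arXiv:math/9912240.

\bibitem{bhk} H. Boden, C. Herald and P. Kirk, \emph{An integer valued SU(3)
Casson invariant}, arXiv:math/0008085.

\bibitem{clm} S. Cappell, R. Lee and E. Miller, \emph{A perturbative SU(3)
Casson invariant}, arXiv:math/0006018.

\bibitem{dancer} E. N. Dancer, \emph{A new degree for $S^1$-invariant gradient
mappings and applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
{\bf 2} (1985), 329--370.

\bibitem{td} T. tom Dieck, \emph{Transformation groups}, de Gruyter, 1987.

\bibitem{dk} S. Donaldson and P. Kronheimer, \emph{The geometry of
four-manifolds}, Oxford University Press, 1990.

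\bibitem{herald} C. Herald, \emph{Transversality for equivariant exact 1-forms
and gauge theory on 3-manifolds}, Adv. Math. {\bf 200} (2006), 245--302.

\bibitem{lm} A. Lubotzky and A. Magid, \emph{Varieties of representations of
finitely generated groups}, Mem. Amer. Math. Soc. {\bf 58} (1985), no. 336.

\bibitem{taubes} C. Taubes, \emph{Casson's invariant and gauge theory}, J.
Differential Geom. {\bf 31} (1990), 547--599.

\bibitem{uhlenbeck} K. Uhlenbeck, \emph{Connections with $L^p$ bounds on
curvature}, Comm. Math. Phys. {\bf 83} (1982), 31--42.

\bibitem{walker} K. Walker, \emph{An extension of Casson's invariant}, Ann. of
Math. Studies 126, Princeton University Press, 1992.

\bibitem{wasserman} A. Wasserman, \emph{Equivariant differential topology},
Topology {\bf 8} (1969), 127--150.

\end{thebibliography}
\end{document}
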